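\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate,array}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\tcrn}{\operatorname{tcr}}
\newcommand{\tw}{^{\updownarrow}}

\title{On 5-Regular Crossing-Critical\\Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Richter and Thomassen asked in 1993 whether, for some fixed $k$, there are
infinitely many simple $5$-regular $k$-crossing-critical graphs.
We construct such graphs for every sufficiently large $k$, and they are
$3$-connected.
This settles the last open case for regular graphs: an infinite family of
simple $r$-regular $k$-crossing-critical graphs, $r\ge3$, exists for some $k$
if and only if $r\in\{4,5\}$.
The construction rests on a periodic planar tile with all internal vertices of
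degree~$5$. Twisting this tile costs exactly $94$ crossings, and it costs fewer
once any edge away from its ends is deleted.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A sparse graph may need many crossings for purely structural reasons.
These reasons are captured by the {\em $k$-crossing-critical} graphs, the
minimal graphs that cannot be drawn with fewer than $k$ crossings.
For $k=1$ they are the subdivisions of $K_5$ and $K_{3,3}$.
For larger $k$, \v Sir\'a\v n~\cite{siran} and Kochol~\cite{kochol} found
infinite $3$-connected families.
The large $2$-crossing-critical graphs have since been listed~\cite{2crit},
and for each fixed $k$ all large $k$-crossing-critical graphs are known to arise
from finitely many basic ones by repeating small planar pieces~\cite{structure}.
The latter theorem does not tell which pieces can actually be repeated.

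The study of vertex degrees in these families began with Richter and
Thomassen~\cite{rt}, who considered simple regular graphs.
They proved that, for fixed $k$ and $r\ge6$, only finitely many simple
$r$-regular graphs are $k$-crossing-critical.
The same holds for $r=3$ by graph minor theory, see~\cite{avgcrit}.
For $r=4$ they constructed an infinite $3$-crossing-critical family, and they
asked what happens for $r=5$.

The neighbouring questions have been answered in the meantime.
The average degrees of infinite simple $k$-crossing-critical families of minimum
degree at least~$3$ are exactly the rationals in $(3,6)$
\cite{salazar,tiles,avgcrit,nested}.
Hlin\v en\'y~\cite{newinf} showed that all even degrees from $4$ up can occur
arbitrarily often, and Bokal, Bra\v ci\v c, Der\v n\'ar and
Hlin\v en\'y~\cite{degprop} did the same for odd degrees.
For $k\ge13$ the degrees are even unbounded~\cite{bounded,korbela}.
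All these constructions of simple graphs, however, contain many vertices of
degree $3$ or~$4$.
It was asked in~\cite{degprop} whether this can be avoided, and the $5$-regular
problem is recalled as open both there and in~\cite{ding}.
We answer both questions.

\begin{theorem}\label{thm:main}
For every integer $k\ge 54\,000$, there are infinitely many simple,
$3$-connected, $5$-regular $k$-crossing-critical graphs.
\end{theorem}

The usual way to show that a twisted strip needs many crossings is to find
edge-disjoint paths running along it.
Such paths cover an even number of edges at each vertex, so in a $5$-regular
strip every vertex has an edge that must be critical for a different reason.
We use two systems of paths at the same time, and compare the upper paths of one
with the lower paths of the other.
This accounts for $91$ crossings.
Three more are forced because the places where two touching paths can
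change their order for free are too far apart to be used together.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sc:prelim} collects the tools, namely tiles, a parity lemma,
and the zip product.
\item Section~\ref{sc:tile} defines the new $5$-regular tile and states its two
properties (Theorem~\ref{thm:tile}).
\item Section~\ref{sc:lower} proves that twisting the tile needs $94$ crossings.
\item Section~\ref{sc:upper} gives the drawings which show that its edges are
critical.
\item Section~\ref{sc:families} closes the tile up and proves
Theorem~\ref{thm:main}.
\item Section~\ref{sc:final} lists some questions that remain open.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sc:prelim}

All graphs are finite. Paths and cycles are called \DEF{disjoint} if they have no
common vertex.

\subsection{Crossing number}

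The \DEF{crossing number} $\crn(G)$ is the least number of crossings in a drawing
of $G$ in the plane.
An edge $e$ is \DEF{critical} if $\crn(G-e)<\crn(G)$.
A graph $G$ is \DEF{$k$-crossing-critical} if $\crn(G)\ge k$ and $\crn(G-e)<k$
for all edges~$e$.
As usual, we assume that edges meet transversally and that no three of them cross
at one point. In an optimal drawing, no edge crosses itself or an adjacent edge.

We will often use the following form of the Jordan curve theorem.
In a drawing inside a square, a cycle crosses any disjoint cycle an even number
of times, and also any disjoint path with both ends on the boundary of the square.

\subsection{Tiles}

Tiles were formalized by Pinontoan and Richter~\cite{tiles}; we follow the
terminology of~\cite{avgcrit,degprop}.
A \DEF{tile} $T$ is a graph with two disjoint sequences of distinct vertices, the
\DEF{left wall} and the \DEF{right wall}.
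A \DEF{tile drawing} is a drawing in a square with the two walls on its left and
right side, each listed from top to bottom.
The least number of crossings in a tile drawing is $\tcrn(T)$.
The tile $T\tw$ arises from $T$ by reversing the right wall, and we call a tile
drawing of $T\tw$ a \DEF{twisted drawing} of~$T$.
A \DEF{traversing path} joins the left wall to the right wall and has no other
wall vertices.

Suppose that $T$ comes with a fixed tile drawing without crossings, its
\DEF{plane drawing}.
The words ``above'' and ``below'' refer to this drawing unless we say otherwise.
Then any two disjoint traversing paths cross an odd number of times in every
twisted drawing.

Now fix a twisted drawing, and let $P$ be a traversing path that does not cross
itself. It splits the square into an upper and a lower side.
For a vertex $z\notin P$, put $\sigma_P(z)=0$ if $z$ is on the same side of $P$ as
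in the plane drawing, and $\sigma_P(z)=1$ otherwise.
Thus $\sigma_P=0$ on the left wall and $\sigma_P=1$ on the right wall.

Let $P$ and $Q$ be two such paths, disjoint, with $P$ above~$Q$.
A \DEF{link} is a path from $P$ to $Q$ with no other vertices on $P\cup Q$, which
lies between $P$ and $Q$ in the plane drawing.
If a link $Y$ is crossed by neither $P$ nor $Q$, then $\sigma_P$ is constant on
$Y-P$ and $\sigma_Q$ is constant on $Y-Q$.
The pair of these two values is the \DEF{type} of~$Y$.
The next lemma isolates the kind of interlacing that also underlies Kochol's
graphs~\cite{kochol} and Bokal's staircase strips~\cite{avgcrit}.

\begin{lemma}\label{lem:links}
Suppose that $P$ and $Q$ cross exactly once.
Let $Y,Z$ be disjoint links, crossed by neither $P$ nor $Q$, which both have type
$(1,0)$ or both have type $(0,1)$.
Then $Y$ and $Z$ cross an odd number of times.
\end{lemma}
\begin{proof}
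The curves $P$ and $Q$ split the square into four regions.
Links of type $(1,0)$ run in the top region, whose boundary contains the part of
$P$ before the crossing followed by the part of $Q$ after it.
Since $Y$ and $Z$ are disjoint in the plane drawing, their ends come in the same
order on $P$ as on~$Q$.
Hence their four ends interlace on the boundary of the region.
Type $(0,1)$ is symmetric, with the bottom region.
\qed\end{proof}

\subsection{Zip product}

Let $G_1,G_2$ be simple $3$-connected graphs, and let $z_i$ be a vertex of
degree $3$ in~$G_i$.
Their \DEF{zip product}~\cite{zip} at $z_1,z_2$ is obtained from the disjoint
union of $G_1-z_1$ and $G_2-z_2$ by adding a matching between the neighbours of
$z_1$ and those of~$z_2$.
It is again simple and $3$-connected, and the remaining vertices keep their
degrees.

\begin{theorem}[\cite{zip3}]\label{thm:zip}
If $G$ is such a zip product of $G_1$ and $G_2$, then
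$\crn(G)=\crn(G_1)+\crn(G_2)$.
\end{theorem}

The following consequence is the device used in~\cite{avgcrit,zip3} to make
prescribed edges critical.

\begin{corollary}\label{cor:zip}
Suppose in addition that all edges of $G_2$ are critical.
Then the three new edges and all edges of $G_2-z_2$ are critical in $G$, and so is
every edge of $G_1-z_1$ that is critical in~$G_1$.
\end{corollary}
\begin{proof}
Drawings of two graphs can be zipped at vertices of the same degree $2$ or $3$
without new crossings, after reflecting one of them if necessary.
Apply this to optimal drawings of $G_1$ and $G_2$ with the edge in question
deleted (from both graphs, if it is a new edge), and use Theorem~\ref{thm:zip}.
\qed\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A 5-Regular Tile}\label{sc:tile}

Let $M$ be the graph on vertices $v_1,\dots,v_{14}$ with the $22$ edges
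$$
v_iv_{i+1}\quad(1\le i\le13,\ i\ne5)
\qquad\text{and}\qquad
v_iv_{i+2}\quad(1\le i\le 11,\ i\ne9).
$$
Let $W$ be a copy of $M$ on vertices $w_1,\dots,w_{14}$.
The tile $T_n$, $n\ge3$, consists of $2n$ \DEF{columns}
$M_1,W_1,\dots,M_n,W_n$, which are copies of $M$ and $W$, together with the edges
$\alpha_j$ and $\beta_j$ listed in Table~\ref{tab:tile}; see also
Figure~\ref{fig:tile}.
In the table, $v_i$ and $w_i$ belong to $M_t$ and $W_t$ for some $t$, and the
superscripts $-$ and $+$ refer to the copies with index $t-1$ and $t+1$.
An end that would lie in a nonexistent copy is replaced by a new vertex of
degree~$1$.
This gives $15$ new vertices on each side.
Ordered by $j$, they form the two walls.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.56,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=3.8mm,font=\tiny}]
\foreach \i/\x/\y in {1/0.5/1.3,2/0/2.5,3/1/3,4/0/4,5/1/4.5,6/0/5.5,7/1/6,8/0/7,
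   9/1/7.5,10/0.5/8.4,11/0/9.5,12/1/9.5,13/0.5/11,14/0.5/12.5}{
  \node[vx] (v\i) at (\x,-\y) {$\i$};
  \node[vx] (V\i) at (\x+5,-\y) {$\i$};
  \node[vx,fill=black!18] (w\i) at (3.5-\x,\y-16) {$\i$};
  \node[vx,fill=black!18] (W\i) at (-1.5-\x,\y-16) {$\i$};}
\foreach \c in {v,V,w,W}{
 \foreach \a/\b in {1/2,2/3,3/4,4/5,6/7,7/8,8/9,9/10,10/11,11/12,12/13,13/14,
   1/3,2/4,3/5,4/6,5/7,6/8,7/9,8/10,10/12,11/13}{\draw[very thick] (\c\a)--(\c\b);}}
\foreach \a/\b in {3/14,5/14,5/13,7/12,9/12,9/9,12/9,12/7,13/5,14/5,14/3}
  {\draw (v\a)--(w\b);}
\foreach \a/\b in {14/2,14/4,13/6,11/6,11/8,10/10,8/11,6/11,6/13,4/14,2/14}
  {\draw (w\a)--(V\b); \draw (W\a)--(v\b);}
\draw (v1)--(V1) (v1)--(V2) (W1)--(w1) (W2)--(w1);
\draw (-2.8,-1.3)--(v1) (-2.8,-1.6)--(v2) (w1)--(6.3,-14.7) (w2)--(6.3,-14.4);
\foreach \x/\t in {-2/{W^-},-0.75/{\beta},0.5/{M},1.75/{\alpha},3/{W},
   4.25/{\beta^+},5.5/{M^+}}{\node at (\x,-15.8) {$\t$};}
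\end{tikzpicture}
\caption{Four consecutive columns (thick edges) of the plane drawing of $T_n$ and
the channels between them. White vertices are the $v_i$ and grey ones the $w_i$.
The outer edges of the first and the last column are omitted.}
\label{fig:tile}
\end{figure}

\begin{table}[t]
\centering
\caption{The channel edges and the paths $P_j,Q_j$, written from left to right.}
\label{tab:tile}
\setlength\extrarowheight{2pt}\setlength\tabcolsep{4pt}
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
$j$&$\beta_j$&$P_j$ in $M$&$Q_j$ in $M$&$\alpha_j$&$P_j$ in $W$&$Q_j$ in $W$\\\hline\hline
1&$v_1^-v_1$&$v_1$&$v_1$&$v_1v_1^+$&--&--\\
2&$v_1^-v_2$&$v_2v_1$&$v_2v_3v_1$&$v_1v_2^+$&--&--\\
3&$w_{14}^-v_2$&$v_2v_3$&$v_2v_4v_3$&$v_3w_{14}$&$w_{14}$&$w_{14}$\\
4&$w_{14}^-v_4$&$v_4v_3v_5$&$v_4v_5$&$v_5w_{14}$&$w_{14}$&$w_{14}$\\
5&$w_{13}^-v_6$&$v_6v_4v_5$&$v_6v_7v_5$&$v_5w_{13}$&$w_{13}$&$w_{13}$\\
6&$w_{11}^-v_6$&$v_6v_7$&$v_6v_8v_7$&$v_7w_{12}$&$w_{12}w_{13}w_{11}$&$w_{12}w_{11}$\\
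7&$w_{11}^-v_8$&$v_8v_7v_9$&$v_8v_9$&$v_9w_{12}$&$w_{12}w_{11}$&$w_{12}w_{10}w_{11}$\\
8&$w_{10}^-v_{10}$&$v_{10}v_8v_9$&$v_{10}v_9$&$v_9w_9$&$w_9w_{10}$&$w_9w_8w_{10}$\\
9&$w_8^-v_{11}$&$v_{11}v_{10}v_{12}$&$v_{11}v_{12}$&$v_{12}w_9$&$w_9w_8$&$w_9w_7w_8$\\
10&$w_6^-v_{11}$&$v_{11}v_{12}$&$v_{11}v_{13}v_{12}$&$v_{12}w_7$&$w_7w_8w_6$&$w_7w_6$\\
11&$w_6^-v_{13}$&$v_{13}$&$v_{13}$&$v_{13}w_5$&$w_5w_7w_6$&$w_5w_4w_6$\\
12&$w_4^-v_{14}$&$v_{14}$&$v_{14}$&$v_{14}w_5$&$w_5w_4$&$w_5w_3w_4$\\
13&$w_2^-v_{14}$&$v_{14}$&$v_{14}$&$v_{14}w_3$&$w_3w_4w_2$&$w_3w_2$\\
14&$w_2^-w_1$&--&--&$w_2^-w_1$&$w_1w_3w_2$&$w_1w_2$\\
15&$w_1^-w_1$&--&--&$w_1^-w_1$&$w_1$&$w_1$\\\hline
\end{tabular}
\end{table}

Number the columns $1,\dots,2n$ from left to right.
For $0\le c\le2n$, \DEF{channel} $c$ is the list of the $15$ edges that pass
between columns $c$ and $c+1$, the walls playing the role of columns $0$ and $2n+1$.
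It is $\alpha_1,\dots,\alpha_{15}$ if $c$ is odd and $\beta_1,\dots,\beta_{15}$ if
$c$ is even.
The edges with index $1,2,14,15$ pass by a column, so each of them may belong to
two channels.

Table~\ref{tab:tile} also defines two systems of traversing paths,
$P_1,\dots,P_{15}$ and $Q_1,\dots,Q_{15}$.
Both $P_j$ and $Q_j$ use all channel edges with index $j$, and they pass through
the columns as indicated.
The following facts can be read off the table and the figure.

\begin{proposition}\label{pro:basic}
The tile $T_n$ is simple and planar, and all vertices outside its walls have
degree~$5$. Moreover:
\begin{enumerate}[a)]
\item The rotation of the plane drawing by $180^\circ$ is an automorphism.
It exchanges $M_t$ with $W_{n+1-t}$, $v_i$ with $w_i$, and $P_j$ with $Q_{16-j}$.
\item The paths $P_1,\dots,P_{15}$ are edge-disjoint and are listed from top to
bottom, and so are $Q_1,\dots,Q_{15}$.
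If $k\ge i+2$, then $P_i\cap P_k$, $P_i\cap Q_k$ and $Q_i\cap Q_k$ are empty.
\item The edges $v_{13}v_{14}$ and $w_{13}w_{14}$ are on none of these paths.
Every other column edge is on just one of them, or on just $P_{j+1}$ and $Q_j$
for some~$j$.
\item If $P_j$ or $Q_j$ has an edge in a column, then the parts of $P_j$ and $Q_j$
in that column form a cycle. \qed
\end{enumerate}
\end{proposition}

Below, ``by symmetry'' always refers to the rotation in a).
It turns twisted drawings into twisted drawings and exchanges left with right.
We call $M_1,W_1,M_n,W_n$ the \DEF{end columns}.

\begin{theorem}\label{thm:tile}
Let $n\ge3$. Then $\tcrn(T_n\tw)=94$, and $\tcrn(T_n\tw-e)\le93$ for every edge
$e$ that is not an edge of an end column.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crossings Forced by the Twist}\label{sc:lower}

In this section we prove $\tcrn(T_n\tw)\ge94$.
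Suppose, for a contradiction, that an optimal twisted drawing of $T_n$ has at most
$93$ crossings, and fix this drawing.

By a \DEF{pair} we mean $(i,k)$ with $1\le i$ and $i+2\le k\le15$.
There are $\binom{14}{2}=91$ pairs.
A crossing is \DEF{regular}, and \DEF{belongs} to the pair $(i,k)$, if it is between
an edge of $P_i$ and an edge of~$Q_k$.
All other crossings are \DEF{irregular}.
An edge lying on both $P_a$ and $Q_b$ has $b\le a$, so a regular crossing belongs to
only one pair.
As $P_i$ and $Q_k$ are disjoint, every pair has an odd number of crossings.
Only two crossings are therefore left to spare.
We first locate them in the middle of the tile, and then show that the outer paths
need another one.

\subsection{Two crossings in the middle}

Call an edge \DEF{central} if it is a channel edge with index in $\{5,\dots,11\}$,
or a column edge whose two ends have subscripts in $\{4,\dots,13\}$.

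Let $L$ be the traversing path formed by the channel edges with index $8$ and the
edges $v_{10}v_9$ and $w_9w_{10}$.
Let $\Psi$ be the subgraph formed by
\begin{itemize}
\item the paths $P_5$ and $L$, and the channel edges with index $6$ or $7$,
\item the edges $v_6v_8$, $v_8v_{10}$, $v_5v_7$, $v_7v_9$, $v_7v_8$ of every $M_t$,
and
\item the five edges among $w_{10},w_{11},w_{12},w_{13}$ in every $W_t$.
\end{itemize}
Let $\Psi'$ be the rotated copy of~$\Psi$.
All edges of $\Psi\cup\Psi'$ are central, and the common edges of $\Psi$ and
$\Psi'$ are those of~$L$.
A regular crossing between two edges of $\Psi$ belongs to $(5,7)$, $(5,8)$ or
$(6,8)$.

\begin{lemma}\label{lem:zone}
Two edges of $\Psi$ have an irregular crossing, or one of the pairs $(5,7)$,
$(5,8)$, $(6,8)$ has more than one crossing.
\end{lemma}
\begin{proof}
Suppose not, and write $P=P_5$.
Then $P$ and $L$ are simple curves that cross exactly once, and every crossing
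within $\Psi$ is on $P$ or on~$L$.
Apart from their common crossing, $P$ has at most one crossing within $\Psi$,
with an edge of $Q_7$, and $L$ has at most one, with an edge of~$P_6$.
By parity, $P$ does not cross a triangle $w_{10}w_{11}w_{12}$, and $L$ does not
cross a triangle $w_{11}w_{12}w_{13}$.
So these triangles have no crossings within $\Psi$.

In each $M_t$, the links $v_6v_8v_{10}$ and $v_5v_7v_9$ between $P$ and $L$, and the
edge $v_7v_8$ joining them, have no crossings within~$\Psi$ either.
The two links thus have the same type, and by Lemma~\ref{lem:links} it is
$(s_t,s_t)$ for some $s_t\in\{0,1\}$.
The edge $\beta_7$ from the left wall to $M_1$ is not crossed by $L$, so $s_1=0$.
The path $Q_6$ from $v_7\in M_n$ to the right wall is not crossed by $P$, so
$s_n=1$.
Choose $t$ with $s_t=0$ and $s_{t+1}=1$, and use the notation of
Table~\ref{tab:tile} for this~$t$.

The edge $v_7w_{12}$ is not crossed by $P$, so $\sigma_P=0$ on
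$w_{10},w_{11},w_{12}$.
The edge $w_{11}v_8^+$ is not crossed by $L$, so $\sigma_L=1$ on
$w_{11},w_{12},w_{13}$.
Consider the disjoint links
$$Y=w_{13}w_{12}v_9\qquad\text{and}\qquad Z=v_6^+w_{11}w_{10}.$$
Both ends of $w_{12}v_9$ have $\sigma_P=0$, and $P$ crosses this edge at most once,
hence not at all.
Likewise $L$ does not cross $v_6^+w_{11}$, whose ends have $\sigma_L=1$.
So $Y$ and $Z$ have no crossings within $\Psi$, and both have type $(0,1)$.
This contradicts Lemma~\ref{lem:links}.
\qed\end{proof}

\begin{lemma}\label{lem:two}
Every pair has exactly one crossing.
There are exactly two irregular crossings, and all edges involved in them are
central.
\end{lemma}
\begin{proof}
If some pair had three crossings, then there would be no irregular crossing, and
every other pair would have exactly one.
By Lemma~\ref{lem:zone} and symmetry, the exceptional pair would be among
$(5,7),(5,8),(6,8)$ and also among $(9,11),(8,11),(8,10)$.
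This is impossible, which proves the first claim.

It remains to find two irregular crossings between central edges.
By Lemma~\ref{lem:zone} and symmetry, each of $\Psi$ and $\Psi'$ contains one.
We are done unless they coincide, and then two nonadjacent edges $e,f$ of $L$ cross.
Assign a cycle to each edge of $L$ as follows:
$$
v_{10}v_9:\ v_8v_9v_{10},\qquad
v_9w_9\text{ and }w_9w_{10}:\ v_9w_{12}w_{10}w_9,\qquad
w_{10}v_{10}^+:\ w_{11}v_8^+v_{10}^+w_{10}.
$$
The cycles assigned to $e$ and $f$ are disjoint, with two exceptions.
If $\{e,f\}=\{v_{10}v_9,w_9w_{10}\}$, we use the triangles $v_8v_9v_{10}$ and
$w_8w_9w_{10}$ instead.
If $\{e,f\}=\{v_9w_9,w_{10}v_{10}^+\}$, we use $v_9w_9v_{12}v_{10}$ and
$w_{10}v_{10}^+v_{11}^+w_8$.
In channels $0$ and $2n$, a cycle is closed along the side of the square between two
consecutive wall vertices.

In each case the two cycles consist of central edges, and Table~\ref{tab:tile}
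shows that no crossing between them can be regular.
They cross an even number of times, so there is a second irregular crossing.
\qed\end{proof}

\subsection{Crossings on the columns}

An irregular crossing \DEF{spoils} $P_i$ if it is between an edge of $P_i$ and an
edge of some $P_m$ with $m\ge i+2$.
Symmetrically, it \DEF{spoils} $Q_k$ if it is between an edge of $Q_k$ and an edge
of some $Q_m$ with $m\le k-2$.

\begin{lemma}\label{lem:spoil}
Let $(i,k)$ be a pair.
If $P_i$ crosses a column edge of $Q_k$, then $P_i$ is spoiled.
If $Q_k$ crosses a column edge of $P_i$, then $Q_k$ is spoiled.
\end{lemma}
\begin{proof}
By symmetry we prove only the first claim, and we may take $k\ge i+2$ as small as
possible.
The parts of $P_k$ and $Q_k$ in the column in question form a cycle disjoint from
$P_i$.
Since $P_i$ crosses $Q_k$ only once, it also crosses a column edge $f$ of~$P_k$.
The only path $Q_m$ that can contain $f$ is $Q_{k-1}$, and then $k-1\le i+1$ by the
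choice of~$k$.
So this crossing is irregular, and it spoils~$P_i$.
\qed\end{proof}

\begin{lemma}\label{lem:three}
At most three crossings are between two column edges.
\end{lemma}
\begin{proof}
Otherwise two such crossings are regular, and they belong to different pairs
$(i,k)$ and $(i',k')$.
By Lemma~\ref{lem:spoil}, all of $P_i,Q_k,P_{i'},Q_{k'}$ are spoiled.

An irregular crossing spoils at most one path of each system.
If it spoils both $P_a$ and $Q_b$, then $b\le a+1$, as otherwise it would be regular.
Hence one of the two irregular crossings, say $\chi_1$, spoils $P_i$, and the other
one, $\chi_2$, spoils~$Q_k$.
The same applies to $(i',k')$, and since this is a different pair, $\chi_2$ spoils
$P_{i'}$ and $\chi_1$ spoils~$Q_{k'}$.
Then $k'\le i+1\le k-1\le i'\le k'-2$, a contradiction.
\qed\end{proof}

\subsection{The outer paths}

Let $i\in\{2,3,4\}$.
The path $P_i$ has no central edge, so all its crossings are regular.
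In particular it is a simple curve and is not spoiled.
By Lemma~\ref{lem:spoil}, it crosses no column edge that has an end below~$P_i$.
The vertices of a column $K$ that are below $P_i$ induce a connected graph, so
$\sigma_{P_i}$ has a constant value $D_i(K)$ on them.
The path $Q_{13}$ visits this part of every column, and it crosses $P_i$ once.
Let $d_i$ be the channel containing the crossed edge of~$Q_{13}$.
Then $D_i(K)=0$ for the columns to the left of channel $d_i$, and $D_i(K)=1$ for
those to the right.

By symmetry, for $k\in\{12,13,14\}$ the function $\sigma_{Q_k}$ has a constant value
$U_k(K)$ on the vertices of $K$ above~$Q_k$.
This value changes from $0$ to $1$ at the channel $u_k$ in which $Q_k$ crosses
$P_3$.

\begin{lemma}\label{lem:positions}
The numbers $d_4$ and $u_{12}$ are odd, and
$$d_2=d_4+1\le2n-2,\qquad u_{14}=u_{12}-1\ge2.$$
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $d_2$ and $d_4$.
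The path $P_4$ crosses no edge $\beta_5$, so $d_4$ is odd.
The path $P_2$ crosses no channel edge with index~$3$.
The edges $\alpha_3$ and the last edge $\beta_3$ have both ends below $P_2$, so $d_2$
is even and $d_2\neq2n$.
It remains to show that $D_2(M_t)=D_4(M_t)$ for every~$t$.

The paths $P_2$ and $P_4$ are disjoint, and each crossing between them belongs to
$(2,4)$, so they cross exactly once.
In $M_t$, consider the links $v_2v_4$ and $v_1v_3$ between them.
These edges are not central, and they lie only on $Q_3$ and $Q_2$, respectively.
So they cross neither each other nor $P_2\cup P_4$.
The edge $v_2v_1$ is not crossed by~$P_4$: otherwise Lemma~\ref{lem:spoil} would
give an irregular crossing on $Q_1$ or $Q_2$, and these paths have no central edges.
Hence both links have type $\big(D_2(M_t),\sigma_{P_4}(v_2)\big)$, and
Lemma~\ref{lem:links} gives
\begin{equation}\label{eq:side}
\sigma_{P_4}(v_2)=D_2(M_t).
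\end{equation}

Now let $C$ be the cycle $v_4v_6v_7v_5v_3$.
It consists of the subpath $v_4v_3v_5$ of $P_4$ and an arc that is drawn on one side
of~$P_4$.
Follow $P_2$ from the left wall to $v_2$, and then the edge $v_2v_3$ of $P_3$.
This curve does not cross $C$, since $P_2$ and $P_3$ cross no column edge with an end
below them.
It reaches $v_3$ from the side of $P_4$ on which $v_2$ is drawn, because $P_4$ does
not cross $v_2v_3$.
If the arc were on this side too, we could continue the curve through $v_3$ to the
other side of $P_4$, and from there to the boundary of the square.
It would cross $C$ exactly once, which is impossible.
So $v_2$ and $v_6$ are drawn on opposite sides of $P_4$, as in the plane drawing.
Thus $\sigma_{P_4}(v_2)=\sigma_{P_4}(v_6)=D_4(M_t)$, and \eqref{eq:side} completes
the proof.
\qed\end{proof}

For $i\in\{2,3,4\}$, let $Y_1^i$ and $Y_2^i$ be the final parts of the paths
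$$
v_2v_4v_6v_8v_{10}v_{11}v_{13}v_{14}\qquad\text{and}\qquad
v_1v_3v_5v_7v_9v_{10}v_{12}v_{13}v_{14}
$$
in a copy of $M$, each starting at its last vertex on~$P_i$.
Let $Z_1^i$ and $Z_2^i$ be the corresponding paths in a copy of~$W$.
The only common edge of $Y_1^i$ and $Y_2^i$ is $v_{13}v_{14}$, and that of $Z_1^i$ and
$Z_2^i$ is $w_{13}w_{14}$.
These two edges are not crossed at all, since they are not central and lie on no
$P_j$ or~$Q_j$.
Lemma~\ref{lem:three} therefore implies, for any two columns $M_t$ and $W_{t'}$:
\begin{equation}\label{eq:four}
\text{there are $a,b\in\{1,2\}$ such that $Y_a^i$ and $Z_b^i$ do not cross.}
\end{equation}

\begin{lemma}\label{lem:near}
We have $|d_4-u_{12}|\le1$ and $|d_3-u_{13}|\le1$.
\end{lemma}
\begin{proof}
Let $(i,k)$ be $(4,12)$ or $(3,13)$, and suppose that $|d_i-u_k|\ge2$.
Then two consecutive columns, a copy of $M$ and a copy of $W$, lie between the
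channels $d_i$ and~$u_k$.
They have the same value of $(D_i,U_k)$, and it is $(1,0)$ or $(0,1)$.
The paths $Y_a^i$ and $Z_b^i$ in these columns are links between $P_i$ and $Q_k$ of
this type, crossed by neither $P_i$ nor~$Q_k$.
Now \eqref{eq:four} contradicts Lemma~\ref{lem:links}.
\qed\end{proof}

We can now finish the proof of the lower bound.
By Lemmas~\ref{lem:positions} and~\ref{lem:near}, $d_4=u_{12}=c$ for some odd~$c$,
and so $u_{14}=c-1$ and $d_2=c+1$.
Columns $c$ and $c+1$ are $M_t$ and $W_t$ for some $t$ with $1<t<n$, and both have
$(D_2,U_{14})=(0,1)$.
Put
$$e=w_2^-v_{14}\in Q_{13}\qquad\text{and}\qquad f=w_{14}v_2^+\in P_3.$$
Choose $Y_a^2$ in $M_t$ and $Z_b^2$ in $W_t$ as in \eqref{eq:four}.
Then $Y_a^2+e$ and $Z_b^2+f$ are disjoint links between $P_2$ and~$Q_{14}$.

The edges $e$ and $f$ are not central, so all their crossings are regular.
In particular, $Q_{14}$ does not cross~$e$.
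Nor does $P_2$, since it crosses $Q_{13}$ only once and both ends of $e$ have
$\sigma_{P_2}=0$.
The same holds for $f$ by symmetry, and so both links have type $(0,1)$.
By Lemma~\ref{lem:links} they cross.
As $Q_{13}$ and $P_3$ are not spoiled, neither $e$ nor $f$ crosses a column edge.
Hence $e$ crosses~$f$.
But $e$ is in channel $c-1$ and $f$ is in channel $c+1$, so $d_3=c-1$ and
$u_{13}=c+1$.
This contradicts Lemma~\ref{lem:near}, and we conclude that
$\tcrn(T_n\tw)\ge94$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Criticality of the Edges}\label{sc:upper}

We complete the proof of Theorem~\ref{thm:tile} by describing the required
drawings. They are best followed on Figure~\ref{fig:tile}.

\subsection{Flips and detours}

A \DEF{cut} is a sequence of edges met in this order by a curve from the top to the
bottom of the plane drawing, each edge joining the left part of the drawing to the
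right part.
A \DEF{break} of a cut consists of two consecutive edges without a common end.
The \DEF{flip} at a cut is the following twisted drawing.
Keep the left part, reflect the right part in a horizontal line, and reconnect the
cut edges by straight segments in a vertical strip between the two parts.
Edges with a common end enter or leave the strip at a common point.
So two cut edges cross only if they have no common end.

If the cut has $15$ edges and $b$ breaks, then the flip has at most
$\binom{15}2-(14-b)=91+b$ crossings.
The channel $\alpha$ has its breaks after the edges with index $2,5,10,13$, and the
channel $\beta$ after those with index $4,7,8,11$.
The flip at either channel has $95$ crossings.

Let $z$ be an end of exactly one cut edge~$e$.
In a \DEF{detour} we redraw $e$ between $z$ and the strip, so that it crosses $r$
edges in the part containing $z$ and enters the strip at a new place.
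Portions of cut edges outside the strip count among these $r$ edges.
In moving to the new place, $e$ passes $s$ other cut edges which it used to cross
in the strip, and we say that it \DEF{overtakes} them.
The number of crossings changes by $r-s$.
A detour that reaches the top of its part overtakes all earlier cut edges, and one
that reaches the bottom overtakes all later ones; here top and bottom are meant
before the reflection.
The changes caused by several detours add up if the detours are disjoint and no two
of them remove the same crossing.

Fix $t$ with $1<t<n$, and use the notation of Table~\ref{tab:tile} for this~$t$.
The following \DEF{main detour} is used several times.
The cut edge $\alpha_{14}=w_2^-w_1$ leaves $w_2^-$ upwards, crosses the $12$ edges
$\beta_{12},\dots,\beta_1$, and overtakes the $13$ cut edges before it.
This saves one crossing.
Applied to the flip at $\alpha$, it shows that $\tcrn(T_n\tw)\le94$.

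\subsection{The drawings}

If $e$ is a channel edge, then the flip of $T_n-e$ at that channel has at most
$\binom{14}2=91$ crossings.
By symmetry, it remains to treat the $22$ edges of~$M_t$.
For each of them we give either a twisted drawing of $T_n-e$ with at most $93$
crossings, or a twisted drawing of $T_n$ with $94$ crossings in which $e$ is crossed.

\paragraph{(1) The edges $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_5$.}
The cut
$$\beta_1,\ v_2v_1,\ v_2v_3,\ v_4v_3,\ v_4v_5,\ v_7v_5,\ \alpha_6,\dots,\alpha_{15}$$
has $16$ edges and two breaks.
After deleting $e$ it has $15$ edges and at most three breaks.
The flip with the main detour has at most $93$ crossings.

\paragraph{(2) The edges $v_6v_7$, $v_7v_8$, $v_8v_9$, $v_9v_{10}$.}
The cut
$$\beta_1,\dots,\beta_4,\ v_6v_4,\ v_6v_7,\ v_8v_7,\ v_8v_9,\ v_{10}v_9,\
\alpha_9,\dots,\alpha_{15}$$
has $16$ edges and three breaks, so after deleting $e$ the flip has at most $95$
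crossings.
The main detour saves one.
Another is saved in the right part, where $\alpha_9$ leaves $w_9$ upwards, crosses
the seven edges $\alpha_7,\dots,\alpha_1$, and overtakes the eight cut edges before
it.

\paragraph{(3) The edges $v_iv_{i+2}$ with $1\le i\le8$.}
Let $(m,j)$ be one of $(1,3)$, $(2,4)$, $(3,6)$, $(4,7)$, and put
$A=\{v_1,\dots,v_{2m}\}$.
The edges leaving $A$ are $\beta_1,\dots,\beta_j$ on the left,
$\alpha_1,\dots,\alpha_{j-1}$ on the right, and
$$g_1=v_{2m-1}v_{2m+1},\qquad g_2=v_{2m}v_{2m+1},\qquad g_3=v_{2m}v_{2m+2}.$$
Draw $T_n$ from left to right in the following steps.
\begin{enumerate}[i)]
\item Copy the plane drawing up to the channel $\beta$.
\item Reverse the order of $\beta_1,\dots,\beta_j$ as in a flip, and draw $A$
reflected. From top to bottom, the unfinished edges are now
$$g_3,g_2,g_1,\quad \alpha_{j-1},\dots,\alpha_1,\quad \beta_{j+1},\dots,\beta_{15}.$$
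\item Reverse the order of $g_3,g_2,g_1$. This needs only one crossing, between
$g_1$ and $g_3$.
Then let $\beta_{j+1},\dots,\beta_{15}$ cross $\alpha_{j-1},\dots,\alpha_1$.
\item Draw $M_t-A$ without reflecting it.
Reverse the order of $\alpha_j,\dots,\alpha_{15}$ as in a flip, and draw the rest of
the tile reflected.
\end{enumerate}
The sequences $\beta_1,\dots,\beta_j$ and $\alpha_j,\dots,\alpha_{15}$ together
contain $14$ pairs of consecutive edges, and for each of the four values of $j$
exactly three of these are breaks.
So the number of crossings is
$$\binom j2+(j-1)(15-j)+\binom{16-j}2-11+1=95.$$
The edge $\alpha_{14}=\beta_{14}$ has $13$ crossings.
As in the main detour, redraw it from $w_2^-$ across $\beta_{12},\dots,\beta_1$ and
then along the top of the picture to~$w_1$.
We get $94$ crossings, with $g_1$ and $g_3$ crossed.
The four choices of $m$ cover all eight edges.

\paragraph{(4) The edges $v_{10}v_{11}$, $v_{10}v_{12}$, $v_{11}v_{12}$.}
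Take the flip at $\alpha$ with the main detour.
To the right of that detour, let $\alpha_{11}$ leave $v_{13}$ upwards across one of
the sequences
$$v_{11}v_{12},\ v_{10}v_{11},\ \beta_8,\dots,\beta_1
\qquad\text{or}\qquad
v_{11}v_{12},\ v_{10}v_{12},\ \alpha_8,\dots,\alpha_1.$$
It crosses ten edges and overtakes $\alpha_1,\dots,\alpha_{10}$, so the total stays
at~$94$.

\paragraph{(5) The edges $v_{11}v_{13}$, $v_{12}v_{13}$.}
Take the flip at $\beta$, and let $\alpha^-$ be the channel between $M_{t-1}$ and
$W_{t-1}$.
Move the vertex $w_{14}^-$ into the face $v_5^-w_{13}^-w_{12}^-v_7^-$.
Its edges to $v_5^-$ and $w_{13}^-$ need no crossing, and its edge to $v_3^-$ crosses
only $\alpha_5^-$.
Its other two edges, $\beta_3$ and $\beta_4$, run side by side downwards across
$\alpha_6^-,\dots,\alpha_{15}^-$ and overtake $\beta_5,\dots,\beta_{15}$.
This gives $95+1+2\cdot10-2\cdot11=94$ crossings.
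In the right part, let $\beta_8$ leave $v_{10}$ downwards across one of the sequences
$$v_{11}v_{12},\ v_{11}v_{13},\ \beta_{11},\dots,\beta_{15}
\qquad\text{or}\qquad
v_{11}v_{12},\ v_{12}v_{13},\ \alpha_{11},\dots,\alpha_{15}.$$
It crosses seven edges and overtakes $\beta_9,\dots,\beta_{15}$, so the total stays
at~$94$.

\paragraph{(6) The edge $v_{13}v_{14}$.}
Take the flip at $\alpha$.
Let $\alpha_{14}$ leave $w_2^-$ across $\beta_{12}$ and $v_{13}v_{14}$, overtaking
$\alpha_{13}$ and $\alpha_{12}$. This does not change the number of crossings.
In the right part, let $\alpha_2$ leave $v_2^+$ downwards across the $12$ edges
$\beta_4^+,\dots,\beta_{15}^+$ of the next channel, overtaking the $13$ edges
$\alpha_3,\dots,\alpha_{15}$.
The result has $94$ crossings.

\medskip
This proves Theorem~\ref{thm:tile}.
For later use we record how the end columns look in these drawings.

\begin{remark}\label{rem:ends}
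Consider any drawing above, or its symmetric version.
The edges of the end columns are not crossed, and their nine inner faces are empty.
In each end column, $w_{13}w_{14}$ and $\alpha_5$ are consecutive around $w_{13}$, or
$v_{13}v_{14}$ and $\alpha_{11}$ are consecutive around $v_{13}$, as appropriate.
Indeed, an end column is altered only in (5), where the edge $w_{13}^-w_{14}^-$ just
moves to the other side of~$\alpha_5^-$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crossing-Critical Families of Degree Five}\label{sc:families}

We close $T_n$ into a M\"obius strip by adding a bounded number of vertices of
degree~$3$, placed so that each edge not covered by Theorem~\ref{thm:tile} is incident
with one of them.
Zipping a suitable graph at these vertices then makes the remaining edges critical
and leaves only vertices of degree~$5$.

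\subsection{Closing the tile}

Let $J$ be the planar tile with $15$ disjoint horizontal paths, the \DEF{rows}, and
$374$ \DEF{staircases} placed one after another.
A staircase has $14$ rungs, placed from left to right, where the $j$-th rung is an
edge between rows $j$ and $j+1$.
All rungs have distinct ends.
For integers $n\ge3$ and $r\ge0$, construct the graph $G(n,r)$ as follows.
\begin{enumerate}[i)]
\item Identify the right wall of $T_n$ with the left wall of $J$ in the same order,
and the right wall of $J$ with the left wall of $T_n$ in the reverse order.
Suppress the vertices of degree~$2$.
\item In each inner face of each end column, subdivide every boundary edge, and join
the new vertices by a plane matching to a new cycle of the same length drawn in the
face.
\item In $M_1$ and $M_n$, subdivide $v_{13}v_{14}$ and $\alpha_{11}$ and join the two
new vertices.
Do the same with $w_{13}w_{14}$ and $\alpha_5$ in $W_1$ and $W_n$.
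\item Add $r$ further rungs, with new ends, between the first two rows of $J$ after
its last staircase.
\end{enumerate}
Each column has eight triangular inner faces and one quadrangular.
Hence $G(n,r)$ has $374\cdot28+4\cdot58+2r=10\,704+2r$ vertices of degree $3$, and
its other $28n$ vertices have degree~$5$.

\begin{lemma}\label{lem:closed}
The graph $G(n,r)$ is simple and $3$-connected, and its crossing number is~$94$.
Each of its edges is critical or incident with a vertex of degree~$3$.
\end{lemma}
\begin{proof}
The plane drawings of $T_n$ and $J$ give an embedding of $G(n,r)$ in the M\"obius
strip, and so in the projective plane.
All faces are bounded by cycles, and two faces meet in at most one vertex or one
edge.
This is clear in $J$ and in the modified faces.
In the periodic part it holds because the faces are triangles and quadrangles, and
no two opposite vertices of a quadrangle are on a second common face.
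A graph with such an embedding is $3$-connected~\cite[Section~5.5]{mt}.

By Remark~\ref{rem:ends}, the additions ii) and iii) can be made without new
crossings in all drawings of Section~\ref{sc:upper}.
The tile $J$, with the rungs from iv), can be drawn outside the square without
crossings.
So $\crn(G(n,r))\le94$, and $\crn(G(n,r)-e)\le93$ whenever both ends of $e$ have
degree~$5$.

For the lower bound we cut the graph at an uncrossed place, as
in~\cite{tiles,avgcrit}.
Suppose that a drawing of $G(n,r)$ on the sphere has at most $93$ crossings.
Each staircase, with the row edges between its rungs, is a path from row $1$ to row
$15$.
For $s=1,\dots,187$, the staircases $2s-1$ and $2s$ and the two edges joining them in
rows $1$ and $15$ form a cycle.
These cycles are disjoint and at most $186$ edges are crossed, so one of them, say
$C$, has no crossing.

Delete the $13$ chords of $C$, which are edges of rows $2,\dots,14$.
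The graph $G(n,r)-V(C)$ is connected, so one of the two discs bounded by $C$ is now
empty.
Redraw the chords in this disc as in the plane drawing of~$J$.
There is now an arc that meets the drawing only in one point of each row, in the
order $1,\dots,15$.
Cut the sphere along this arc, delete the rungs and the additions ii) and iii), and
suppress vertices of degree~$2$.
Because of the reversal in i), we obtain a twisted drawing of $T_n$ with at most $93$
crossings.
This contradicts Theorem~\ref{thm:tile}.
\qed\end{proof}

\subsection{Removing the vertices of degree three}

Let $H$ be obtained from $K_{3,5}$ by adding a $4$-cycle on four vertices of the
larger class.
It is simple and $3$-connected.
The fifth vertex $z$ of the larger class has degree $3$, and the other seven vertices
have degree~$5$.

\begin{lemma}\label{lem:H}
We have $\crn(H)=5$, and all edges of $H$ are critical.
\end{lemma}
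\begin{proof}
Recall that $\crn(K_{3,5})=4$ and $\crn(K_{3,4})=2$, see~\cite{kleitman}.
In an optimal drawing of $H$ with at most four crossings, the $4$-cycle would thus be
uncrossed.
The other four vertices induce a connected graph, so they would lie in one face of
this cycle.
Take two vertices of the smaller class and add a new vertex in the other face, joined
to the cycle without crossings.
This gives a drawing of $K_{3,4}$, so the edges from the two vertices to the cycle
cross at least twice.
The three choices of two vertices give six crossings, a contradiction.

Now place the vertices of the $4$-cycle at $(-2,0),(-1,0),(1,0),(2,0)$, the vertex $z$
at $(3,0)$, and the smaller class at $(0,1),(0,2),(0,-1)$.
Straight segments give a drawing of $K_{3,5}$ and three edges of the cycle with four
crossings.
The last edge, from $(-2,0)$ to $(2,0)$, can pass below $(0,-1)$ and cross only the
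edge from $(0,-1)$ to~$z$.
This drawing has five crossings.
They involve an edge of the cycle, an edge at $z$, and an edge between the cycle and
the smaller class.
These represent the three orbits of edges of~$H$.
\qed\end{proof}

Let $H'$ be obtained by zipping copies of $H$ at five of the six vertices of
$K_{3,3}$.
By Theorem~\ref{thm:zip} and Corollary~\ref{cor:zip}, $\crn(H')=26$ and all edges of
$H'$ are critical.
Like $H$, it has one vertex of degree $3$, and all its other vertices have degree~$5$.

\begin{proof}[of Theorem~\ref{thm:main}]
Every $k\ge54\,000$ can be written as
$$k=94+5\,(10\,704+2r)+21s\qquad\text{with } r\ge0 \text{ and } 0\le s\le9.$$
For $n\ge3$, take $G(n,r)$, zip a copy of $H'$ at $s$ of its vertices of degree $3$,
and zip a copy of $H$ at each of the others.
The resulting graph is simple, $3$-connected and $5$-regular.
Its crossing number is $k$ by Theorem~\ref{thm:zip} and Lemmas~\ref{lem:closed}
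and~\ref{lem:H}.
All its edges are critical by Corollary~\ref{cor:zip} and Lemma~\ref{lem:closed}.
So it is $k$-crossing-critical, and its order grows with~$n$.
\qed\end{proof}

Together with the results on $r\ne5$ quoted in the introduction, this gives the
complete answer for regular graphs.

\begin{corollary}
Let $r\ge3$. There is a $k$ for which infinitely many simple $r$-regular graphs are
$k$-crossing-critical if and only if $r\in\{4,5\}$. \qed
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remarks}\label{sc:final}

In the terminology of~\cite{degprop}, our families are $\{5\}$-max-universal.
Thus the set of degrees that occur arbitrarily often in a simple crossing-critical
family can avoid both $3$ and $4$.
It is natural to ask whether $\{5,d\}$ can be this set for every $d\ge7$.

We made no attempt to optimize the bound on $k$ in Theorem~\ref{thm:main}.
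Only $94$ crossings come from the periodic part, and the rest are spent on closing it
up.
On the other hand, no such family exists for $k\le2$, by Kuratowski's theorem and the
classification in~\cite{2crit,degprop}.

\begin{problem}
What is the least $k$ for which there are infinitely many simple $3$-connected
$5$-regular $k$-crossing-critical graphs?
\end{problem}

The zip products leave a bounded number of $3$-edge-cuts in our graphs, whereas the
$4$-regular graphs of Richter and Thomassen are $4$-connected.
This suggests a last question.

\begin{problem}
Is there an infinite family of simple $5$-connected $5$-regular
$k$-crossing-critical graphs for some~$k$?
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
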